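\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Optimal Profit Guarantee for Every Convex Cost Function and Any Number of Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller knows her cost function but not the distribution of the buyer's values. With one good and constant cost elasticity $\eta$, Bergemann, Heumann and Morris showed that the largest share of the efficient surplus she can guarantee is $\eta^{-\eta/(\eta-1)}$. We solve the problem for any number of goods and any convex joint cost. The optimal guarantee is the reciprocal of the best constant in Hardy's inequality for the efficient surplus function. We construct a mechanism that earns exactly this share under every distribution, and distributions supported on curves show that knowledge of the distribution would not raise the guarantee. The guarantee is always below $1/e$, and we characterize the costs for which it is positive. With one good, a convex marginal cost that starts at zero, and elasticity at most $\eta$, we raise the known guarantee $1/(\eta+2\sqrt{\eta-1})$ to the sharp value $\eta^{-\eta/(\eta-1)}$.

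\medskip
\noindent \textsc{JEL Classification:} D42, D47, D82.
\end{abstract}

\newpage

\section{Introduction}

\subsection{Motivation}

In the theory of nonlinear pricing of \citet{MR78} and \citet{MR84}, the optimal menu is computed from the distribution of values. \citet{BHM23} ask what share of the efficient surplus a seller can secure when she knows only her own cost. For one good with cost $q^{\eta}/\eta$ they give a complete answer. A constant mark-up earns the share
\begin{equation}
b(\eta)\triangleq\eta^{-\eta/(\eta-1)} \label{eq:b}
\end{equation}
under every distribution, and against a suitable sequence of Pareto distributions no mechanism does better.

Both halves of this answer rest on scale invariance, and without it a constant mark-up can fail completely. With the cost $q+q^{2}/2$, any positive mark-up excludes some buyers with positive gains from trade, so its guarantee is zero. Several goods add a second difficulty. The Bayes optimal mechanism is then rarely known, and it is not clear where to look for a worst-case distribution.

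We remove both restrictions. Let $c$ be a convex joint cost function for $d$ goods, and let $S(v)$ be the efficient surplus from a buyer with value vector $v$. We show that the optimal guarantee is
\begin{equation}
\beta(c)=\inf_{\phi}\ \frac{\int_{0}^{1}S(\phi(x))\,dx}{\int_{0}^{1}S\left(\frac{1}{x}\int_{0}^{x}\phi(s)\,ds\right)dx}, \label{eq:beta}
\end{equation}
where $\phi$ ranges over bounded functions from $(0,1]$ to $\R_{+}^{d}$. We construct a mechanism that earns exactly the share $\beta(c)$ under every distribution (Theorem \ref{th:mech}). A seller who learns the distribution before choosing her mechanism cannot guarantee more (Theorem \ref{th:minimax}). Thus the uniform profit share and the minimax property do not depend on constant elasticity. They also require no separability or smoothness of the cost.

Our approach is to consider only the incentive constraints along one curve of types at a time. Each curve that starts at $v$ gives a lower bound on the information rent of type $v$. The largest of these bounds is a convex function of $v$, and so it satisfies all the remaining incentive constraints. A similar construction gives the lowest tariff that attains the guarantee (Proposition \ref{prop:tariff}).

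We then ask how the guarantee depends on the technology. If the cost is a sum of homogeneous components, the guarantee is $b(\eta)$, where $\eta$ is the highest degree (Proposition \ref{prop:sum}). In the example above it is $1/4$. For every cost it is below $1/e$ (Proposition \ref{prop:e}). Up to universal constants it is the reciprocal of an effective elasticity, which tells us exactly when it is positive (Theorem \ref{th:effective}). Finally, we return to the costs with convex marginal cost and bounded elasticity studied by \citet{BHM23}, and find the sharp guarantee for that class (Theorem \ref{th:convex}).

\subsection{Related Literature}

Theorems \ref{th:mech} and \ref{th:minimax} generalize Theorems 1 and 2 of \citet{BHM23}, and Theorem \ref{th:convex} sharpens their Proposition 1. In later work, \citet{BHM25} solve the procurement problem of a buyer with power utility who faces an unknown convex cost. Their nonlinear pricing result again concerns power costs. They also give a lower bound for variable demand elasticity, and note that it does not solve the maxmin problem. \citet{BCWZ26} study two-part tariffs under convex costs, including with several product lines, but their benchmark is the Bayes optimal profit.

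For an indivisible good, a positive guarantee requires information about the distribution; see \citet{N03}, \citet{EM10} and \citet{HR14}. \citet{CFMM19} study a nonlinear problem in which the mean is known and the robust mechanism makes profit linear in the type. We likewise construct the mechanism from its profit function.

With one good, a smooth convex tariff $P$ guarantees the share $\beta$ if $P-c\geq\beta S(P')$. This differential inequality appears in \citet{HK19}. They show that its solvability determines the best competitive ratio for online welfare maximization with production costs, and they obtain $1/b(\eta)$ for power costs. \citet{Azar16} and \citet{Ray20} treat non-separable polynomial costs in that online setting, and Proposition \ref{prop:sum} is a screening counterpart of such results. To our knowledge, formula \eqref{eq:beta} for the optimal guarantee and the solution for a general joint cost are new.

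Several of our tools are standard. The quantile description of virtual values is due to \citet{BR89}. Integrating incentive constraints along paths of types is familiar from \citet{A96}, \citet{CDW16} and \citet{HH21}, and the role of convexity of the rent from \citet{RC98}. The proof of Theorem \ref{th:mech} uses the usual dynamic programming argument \citep{BCD97}. Scalar Hardy inequalities for general functions go back to \citet{M32} and \citet{L64}; see \citet{PP17} for best constants. The positivity criterion in Theorem \ref{th:effective} is a quantitative, vector-valued form of Mulholland's characterization of the quasi-arithmetic means that satisfy Hardy's inequality.

\section{Model}

A seller produces $d\geq1$ goods with qualities $q\in\R_{+}^{d}$. The buyer privately knows his values $v\in\R_{+}^{d}$ and has utility $v\cdot q-t$ when he pays $t$. We write $|\cdot|$ for the $\ell_{1}$ norm and $\one=(1,\dots,1)$. The cost function $c:\R_{+}^{d}\to\R_{+}$ is convex and non-decreasing, with $c(0)=0$ and $c(q)/|q|\to\infty$ as $|q|\to\infty$. The last condition says precisely that the efficient surplus
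\begin{equation*}
S(v)\triangleq\max_{q\geq0}\{v\cdot q-c(q)\}
\end{equation*}
is finite for every $v$. The function $S$ is convex, non-decreasing and unbounded, with $S(0)=0$.

A convex non-decreasing function $f:\R_{+}^{d}\to\R$ extends to the convex function $f(v^{+})$ on $\R^{d}$. It is therefore locally Lipschitz and has a non-negative subgradient at every point. Every non-negative subgradient $q$ at $v$ satisfies $|q|\leq f(v+\one)-f(v)$. Since $c$ has non-negative subgradients,
\begin{equation}
c(q)=\max_{w\geq0}\{w\cdot q-S(w)\}. \label{eq:dual}
\end{equation}

A mechanism $M=(Q,T)$ is a pair of Borel functions that satisfy the incentive and participation constraints
\begin{equation*}
v\cdot Q(v)-T(v)\geq\max\{v\cdot Q(v')-T(v'),\,0\}\qquad\text{for all }v,v'\in\R_{+}^{d}.
\end{equation*}
Randomization does not help the seller, because replacing a lottery by its mean weakly lowers her cost. The rent of type $v$ and the profit from type $v$ are
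\begin{equation*}
U_{M}(v)\triangleq v\cdot Q(v)-T(v),\qquad\pi_{M}(v)\triangleq T(v)-c(Q(v))\leq S(v).
\end{equation*}
The constraints say that $U_{M}\geq0$ and that $Q(v)$ is a subgradient of $U_{M}$ at $v$. In particular, $U_{M}$ is convex and non-decreasing.

For a distribution $F$ of values, let $S_{F}\triangleq\mathbb{E}[S(v)]$ and $\Pi_{F,M}\triangleq\mathbb{E}[\pi_{M}(v)]$. We allow every $F$ with $0<S_{F}<\infty$.

The model also covers quantity discrimination. Suppose that gross utility is $\sum_{j}v_{j}u_{j}(x_{j})$ and cost is $\sum_{j}x_{j}$, where each $u_{j}$ is a concave increasing bijection of $\R_{+}$ with $u_{j}(x)/x\to0$ as $x\to\infty$. Setting $q_{j}=u_{j}(x_{j})$ gives our model with $c(q)=\sum_{j}u_{j}^{-1}(q_{j})$.

\section{The Optimal Profit Guarantee}

\subsection{The Minmax Problem}

The \emph{guarantee} of a mechanism $M$ is $\inf_{F}\Pi_{F,M}/S_{F}$. Considering two-point distributions with nearly all their mass at $v$, we see that the guarantee is at least $\beta$ if and only if $\pi_{M}(v)\geq\beta S(v)$ for all $v$.

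A \emph{path} is a bounded measurable function $\phi:(0,1]\to\R_{+}^{d}$. We write
\begin{equation*}
H\phi(x)\triangleq\frac{1}{x}\int_{0}^{x}\phi(s)\,ds,\qquad\bar{\phi}\triangleq H\phi(1),
\end{equation*}
and let $F_{\phi}$ be the distribution of $H\phi(x)$ when $x$ is uniform on $(0,1]$. If $d=1$ and $\phi$ is decreasing, then $H\phi(x)$ is the value at upper quantile $x$ and $\phi(x)$ is its virtual value. In general we impose no monotonicity on $\phi$.

We define $\beta=\beta(c)\in[0,1]$ by \eqref{eq:beta}, taking the infimum over paths with a positive denominator. Thus $\beta$ is the largest number such that
\begin{equation}
\beta\int_{0}^{1}S(H\phi)\,dx\leq\int_{0}^{1}S(\phi)\,dx\qquad\text{for every path }\phi. \label{eq:hardy}
\end{equation}
By dominated convergence, it is enough to test step functions.

\begin{lemma}[Rents Along a Curve]
\label{lem:curve}\quad\newline
Let $U:\R_{+}^{d}\to\R$ be convex and non-decreasing. Let $w$ be a locally Lipschitz curve in $\R_{+}^{d}$, defined on an interval of positive numbers, with $(xw(x))'=\phi(x)$. For almost every $x$ and every subgradient $q$ of $U$ at $w(x)$,
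\begin{equation}
\big(xU(w(x))\big)'=q\cdot\phi(x)-\big(q\cdot w(x)-U(w(x))\big). \label{eq:env}
\end{equation}
\end{lemma}

\begin{proof}
Both $w$ and $U\circ w$ are locally Lipschitz. Take an interior $x$ at which both are differentiable. The function $s\mapsto U(w(s))-q\cdot w(s)$ is minimized at $s=x$, so $(U\circ w)'(x)=q\cdot w'(x)$. Now use $xw'=\phi-w$.
\end{proof}

For a mechanism $M$ and $\phi\geq0$, we can take $q=Q(w(x))$ and use $q\cdot\phi\leq S(\phi)+c(q)$. This gives
\begin{equation}
\big(xU_{M}(w(x))\big)'\leq S(\phi(x))-\pi_{M}(w(x)). \label{eq:rent}
\end{equation}
With $w=H\phi$, integration over $(0,1]$ yields
\begin{equation}
\int_{0}^{1}\pi_{M}(H\phi)\,dx\leq\int_{0}^{1}S(\phi)\,dx-U_{M}(\bar{\phi}). \label{eq:upper}
\end{equation}

We can also integrate \eqref{eq:rent} along a curve that starts at a given type $v$. A \emph{continuation} is a bounded measurable function $\phi:[1,X]\to\R_{+}^{d}$ with $1\leq X<\infty$. It generates a curve and a payoff,
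\begin{equation*}
w(x)\triangleq\frac{1}{x}\Big(v+\int_{1}^{x}\phi(s)\,ds\Big),\qquad J(v,\phi)\triangleq\int_{1}^{X}\big[\beta S(w(x))-S(\phi(x))\big]dx.
\end{equation*}
If $\pi_{M}\geq\beta S$, then \eqref{eq:rent} and $U_{M}(w(X))\geq0$ give $U_{M}(v)\geq J(v,\phi)$. Every mechanism with guarantee $\beta$ must therefore leave type $v$ at least the rent
\begin{equation}
U^{\ast}(v)\triangleq\sup_{X,\phi}J(v,\phi). \label{eq:ustar}
\end{equation}
Our first main result is that this rent is also sufficient.

\begin{theorem}[Profit Guarantee for Every Cost Function]
\label{th:mech}\quad\newline
There is a mechanism $M^{\ast}$ whose rent is $U^{\ast}$, so that $Q=\nabla U^{\ast}$ almost everywhere, and whose profit is $\pi_{M^{\ast}}(v)=\beta(c)S(v)$ for every $v\in\R_{+}^{d}$. Hence
\begin{equation*}
\frac{\Pi_{F,M^{\ast}}}{S_{F}}=\beta(c)\qquad\text{for every }F.
\end{equation*}
\end{theorem}

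\begin{proof}
Write $U=U^{\ast}$ and $g=\beta S$.

\emph{Step 1: $U$ is finite, non-negative, convex and non-decreasing.} Taking $X=1$ gives $U\geq0$. Given a continuation, set $\phi=v$ on $(0,1)$ and rescale $(0,X]$ to $(0,1]$. Then \eqref{eq:hardy} reads
\begin{equation*}
g(v)+\int_{1}^{X}g(w)\,dx\leq S(v)+\int_{1}^{X}S(\phi)\,dx,
\end{equation*}
so $U\leq S-g$. For fixed $\phi$, the point $w(x)$ is affine and increasing in $v$. Hence $J(\cdot,\phi)$ is convex and non-decreasing, and so is $U$.

\emph{Step 2: dynamic programming.} Fix $v$ and a continuation $\phi$. For $\tau\in[1,X]$ let
\begin{equation*}
G(\tau)\triangleq\int_{1}^{\tau}\big[g(w)-S(\phi)\big]dx+\tau U(w(\tau)).
\end{equation*}
Started from $w(\tau)$, the continuation $s\mapsto\phi(\tau s)$ generates the curve $s\mapsto w(\tau s)$. Therefore
\begin{equation*}
J(v,\phi)=\int_{1}^{\tau}\big[g(w)-S(\phi)\big]dx+\tau J\big(w(\tau),\phi(\tau\,\cdot)\big).
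\end{equation*}
The part of $\phi$ after $\tau$ can be replaced by any other continuation, and so
\begin{equation}
J(v,\phi)\leq G(\tau)\leq U(v)=G(1). \label{eq:dp}
\end{equation}

\emph{Step 3: the profit identity.} Let $v$ be an interior point at which $U$ is differentiable, and let $q=\nabla U(v)$. We claim that
\begin{equation}
v\cdot q-U(v)-c(q)=g(v). \label{eq:hj}
\end{equation}
For a constant $\phi$, \eqref{eq:dp} shows that the right derivative of $G$ at $1$ is non-positive:
\begin{equation*}
g(v)-S(\phi)+U(v)+q\cdot(\phi-v)\leq0.
\end{equation*}
Maximizing over $\phi\geq0$ and using \eqref{eq:dual}, we obtain ``$\geq$'' in \eqref{eq:hj}.

Suppose that the inequality is strict. The subgradients of $U$ at $w$ converge to $q$ as $w\to v$. So there is $\varepsilon>0$ such that the ball $|w-v|\leq\varepsilon$ lies in the interior of $\R_{+}^{d}$ and
\begin{equation*}
w\cdot p-U(w)-c(p+\varepsilon\one)\geq g(w)+\varepsilon
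\end{equation*}
for every $w$ in the ball and every subgradient $p$ at $w$.

Take any continuation. Prolonging it by $\phi=0$ does not lower $J$, because $g\geq0=S(0)$, so we may assume $X\geq2$. Let $\tau$ be the first $x\leq2$ with $|w(x)-v|=\varepsilon$, and let $\tau=2$ if there is none. We have $p\cdot\phi-S(\phi)\leq c(p+\varepsilon\one)-\varepsilon|\phi|$. By Lemma \ref{lem:curve}, almost everywhere on $[1,\tau]$,
\begin{equation*}
G'=g(w)+p\cdot\phi-S(\phi)-\big(w\cdot p-U(w)\big)\leq-\varepsilon(1+|\phi|).
\end{equation*}
Moreover,
\begin{equation*}
|w(\tau)-v|=\frac{1}{\tau}\Big|\int_{1}^{\tau}(\phi-v)\,dx\Big|\leq(1+|v|)\int_{1}^{\tau}(1+|\phi|)\,dx.
\end{equation*}
By the choice of $\tau$, the last integral is at least $\delta\triangleq\min\{1,\varepsilon/(1+|v|)\}$. Hence $J(v,\phi)\leq G(\tau)\leq U(v)-\varepsilon\delta$ for every continuation. This contradicts the definition of $U$ and proves \eqref{eq:hj}.

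\emph{Step 4: the mechanism.} For $v\in\R_{+}^{d}$, let $K(v)$ be the set of non-negative subgradients $q$ of $U$ at $v$ that satisfy \eqref{eq:hj}. This correspondence is locally bounded and has a closed graph. By Step 3 it is non-empty on a dense set, and hence everywhere. Let $Q(v)$ be its lexicographically smallest element, which is a Borel selection, and let $T(v)=v\cdot Q(v)-U(v)$. This is a mechanism with rent $U$, and by \eqref{eq:hj} its profit is $g$.
\end{proof}

We next show that the share $\beta(c)$ cannot be improved, even if the mechanism may depend on the distribution.

\begin{theorem}[Minimax Value]
\label{th:minimax}\quad\newline
For every cost function,
\begin{equation*}
\max_{M}\inf_{F}\frac{\Pi_{F,M}}{S_{F}}=\inf_{F}\sup_{M}\frac{\Pi_{F,M}}{S_{F}}=\beta(c).
\end{equation*}
The second infimum is unchanged if $F$ is restricted to the distributions $F_{\phi}$.
\end{theorem}

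\begin{proof}
By Theorem \ref{th:mech}, the maxmin value is at least $\beta$. It is at most the minmax value. By \eqref{eq:upper}, every mechanism earns at most $\int_{0}^{1}S(\phi)\,dx$ under $F_{\phi}$, while $S_{F_{\phi}}=\int_{0}^{1}S(H\phi)\,dx$. Taking the infimum over $\phi$ shows that the minmax value is at most $\beta$.
\end{proof}

However many goods there are, nature needs only a one-dimensional family of types. When $d=1$ and $c(q)=q^{\eta}/\eta$, we have $S(v)=v^{\alpha}/\alpha$ with $\alpha=\eta/(\eta-1)$. Then \eqref{eq:hardy} is the classical inequality
\begin{equation}
\int_{0}^{1}(Hf)^{\alpha}dx\leq\eta^{\alpha}\int_{0}^{1}f^{\alpha}dx\qquad\text{for all measurable }f\geq0, \label{eq:classical}
\end{equation}
whose constant is sharp \citep[Theorem 327]{HLP52}. We recover the guarantee $b(\eta)=\eta^{-\alpha}$. The Pareto distributions of \citet{BHM23} correspond to the near-extremal power functions in \eqref{eq:classical}.

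The same argument applies to profit targets other than a share of the surplus.

\begin{corollary}[Attainable Profit Functions]
\label{cor:g}\quad\newline
Let $g:\R_{+}^{d}\to\R_{+}$ be convex and non-decreasing. The following are equivalent: (i) some mechanism has $\pi_{M}\geq g$; (ii) $\int_{0}^{1}g(H\phi)\,dx\leq\int_{0}^{1}S(\phi)\,dx$ for every path $\phi$; (iii) some mechanism has $\pi_{M}=g$.
\end{corollary}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by \eqref{eq:upper}. The proof of Theorem \ref{th:mech} used only that $g$ is non-negative, convex, non-decreasing and satisfies (ii). So (ii) implies (iii).
\end{proof}

\subsection{An Optimal Tariff}

Among the mechanisms that attain the guarantee, $M^{\ast}$ is the worst for every buyer. There is also one that is best for every buyer. It is the tariff
\begin{equation}
P^{\ast}(q)\triangleq\sup_{\phi}\Lambda(q,\phi),\qquad\Lambda(q,\phi)\triangleq q\cdot\bar{\phi}-\int_{0}^{1}\big[S(\phi)-\beta S(H\phi)\big]dx, \label{eq:tariff}
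\end{equation}
where the supremum is over paths. Each path contributes the linear prices $\bar{\phi}$ less a rebate, which equals the slack of that path in \eqref{eq:hardy}.

\begin{proposition}[Lowest Optimal Tariff]
\label{prop:tariff}\quad\newline
Let $\beta=\beta(c)>0$. The tariff $P^{\ast}$ is finite, convex and non-decreasing, with $P^{\ast}(0)=0$. Every type $v$ has an optimal purchase, and every optimal purchase $q$ satisfies $P^{\ast}(q)-c(q)\geq\beta S(v)$. Every mechanism with guarantee $\beta$ satisfies $T(v)\geq P^{\ast}(Q(v))$ and
\begin{equation*}
U^{\ast}(v)\leq U_{M}(v)\leq\max_{q\geq0}\{v\cdot q-P^{\ast}(q)\}\qquad\text{for all }v.
\end{equation*}
\end{proposition}

\begin{proof}
The tariff is a supremum of non-decreasing affine functions. By \eqref{eq:hardy}, $P^{\ast}(0)=0$. Constant paths and \eqref{eq:dual} give $P^{\ast}\geq c$. We claim that for all $q,y\geq0$ and $h\in(0,1)$,
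\begin{equation}
P^{\ast}(q)\geq(1-h)P^{\ast}(q+\beta hy)+h\big(c(q)-\beta c(y)\big). \label{eq:step}
\end{equation}
Given a path $\phi$, let $\psi(x)=\phi(x/(1-h))$ for $x\leq1-h$. For $x>1-h$, let $\psi(x)$ be a fixed maximizer in \eqref{eq:dual}. On this last interval $H\psi\geq(1-h)\bar{\phi}$, so $S(H\psi)\geq(1-h)\bar{\phi}\cdot y-c(y)$. Therefore
\begin{align*}
\Lambda(q,\psi)&\geq(1-h)\Lambda(q,\phi)+hc(q)+\beta h\big((1-h)\bar{\phi}\cdot y-c(y)\big)\\
&=(1-h)\Lambda(q+\beta hy,\phi)+h\big(c(q)-\beta c(y)\big).
\end{align*}
Taking the supremum over $\phi$ proves \eqref{eq:step}.

With $q=0$, \eqref{eq:step} shows that $P^{\ast}$ is finite everywhere. It is then continuous, and $P^{\ast}\geq c$ ensures that optimal purchases exist. If $q$ is optimal for $v$, then $P^{\ast}(q+\beta hy)\geq P^{\ast}(q)+\beta h\,v\cdot y$. Substituting in \eqref{eq:step}, dividing by $h$ and letting $h\to0$ gives
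\begin{equation*}
P^{\ast}(q)-c(q)\geq\beta\big(v\cdot y-c(y)\big).
\end{equation*}
The maximum of the right side over $y$ is $\beta S(v)$.

Finally, let $\pi_{M}\geq\beta S$. By \eqref{eq:upper} and the incentive constraint of type $\bar{\phi}$,
\begin{equation*}
\Lambda(Q(v),\phi)\leq Q(v)\cdot\bar{\phi}-U_{M}(\bar{\phi})\leq T(v).
\end{equation*}
Hence $P^{\ast}(Q(v))\leq T(v)$, which gives the upper bound on $U_{M}$. The lower bound was shown before \eqref{eq:ustar}.
\end{proof}

In particular, the optimal guarantee does not rely on the buyer breaking ties in favor of the seller.

\subsection{Mark-Ups on Cost Components}

When the cost is built from homogeneous components, the guarantee has a closed form. It is attained by applying a separate constant mark-up to each component.

\begin{proposition}[Component Mark-Ups]
\label{prop:sum}\quad\newline
Let the cost function be $c=\sum_{i=1}^{n}c_{i}$, where each $c_{i}:\R_{+}^{d}\to\R_{+}$ is non-zero, convex and homogeneous of degree $\eta_{i}\geq1$. Let $\eta=\max_{i}\eta_{i}$. Then $\beta(c)=b(\eta)$, and the tariff $P=\sum_{i}\eta_{i}c_{i}$ attains this guarantee.
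\end{proposition}

\begin{proof}
The growth condition on $c$ gives $\eta>1$. The function $N_{i}=c_{i}^{1/\eta_{i}}$ is non-negative, quasi-convex and homogeneous of degree one, and hence subadditive. Let $q$ be optimal for $v$ under $P$. Comparing $q$ with $q+hy$ and letting $h\to0$, we get for every $y\geq0$
\begin{equation*}
v\cdot y-c(y)\leq\sum_{i}\big[\eta_{i}^{2}N_{i}(q)^{\eta_{i}-1}N_{i}(y)-N_{i}(y)^{\eta_{i}}\big].
\end{equation*}
The terms with $\eta_{i}=1$ vanish. Maximizing over the number $N_{i}(y)$ bounds each other term by $(\eta_{i}-1)c_{i}(q)/b(\eta_{i})$. Since $b$ is decreasing, $b(\eta)S(v)\leq P(q)-c(q)$. Thus $\beta\geq b(\eta)$.

For the converse, choose $q_{0}$ at which a component of degree $\eta$ is positive. Then $c(tq_{0})/t^{\eta}$ tends to some $a>0$ as $t\to\infty$. Let $p(t)=P^{\ast}(tq_{0})$. Apply \eqref{eq:step} with $q=tq_{0}$ and $y=q/(\beta\eta)$, and let $h\to0$. For almost every $t$,
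\begin{equation*}
p(t)-\frac{tp'(t)}{\eta}\geq c(q)-\beta c(y)=\big(a(1-\beta^{1-\eta}\eta^{-\eta})+o(1)\big)t^{\eta}.
\end{equation*}
If $\beta>b(\eta)$, this gives $(p(t)/t^{\eta})'\leq-\delta/t$ for some $\delta>0$ and almost all large $t$. Then $p$ becomes negative, a contradiction.
\end{proof}

A single constant mark-up is thus optimal for every homogeneous joint cost. For the cost $q+q^{2}/2$ of the introduction, the tariff $q+q^{2}$ attains the optimal guarantee $1/4$.

\section{Bounds on the Profit Guarantee}

\subsection{A Universal Upper Bound}

The iso-elastic guarantee $b(\eta)$ rises to $1/e$ as $\eta\to1$. No technology reaches this limit.

\begin{proposition}[Upper Bound on the Guarantee]
\label{prop:e}\quad\newline
For every cost function and any number of goods, $\beta(c)<1/e$.
\end{proposition}

\begin{proof}
Let $s(r)=S((r-1)^{+}\one)$, and fix $k$ with $s(k/2)>0$. For $a>1$, let $z=1-1/a$ and $r(x)=\min\{x^{-1/a},k\}$. Let $\phi$ be the positive part of the derivative of $x(r(x)-1)\one$. Then $H\phi\geq(r-1)\one$. Also, $S(\phi(x))$ equals $s(k)$ for $x<k^{-a}$ and $s(zr(x))$ for $x>k^{-a}$. Changing variables,
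\begin{equation*}
\int_{0}^{1}S(H\phi)\,dx\geq I\triangleq\int_{1}^{k}s(r)\,ar^{-a-1}dr\geq s(k/2)\,k^{-a}(2^{a}-1).
\end{equation*}
Since $s$ vanishes below $1$,
\begin{equation*}
\int_{0}^{1}S(\phi)\,dx=k^{-a}s(k)+z^{a}\int_{z}^{zk}s(r)\,ar^{-a-1}dr\leq k^{-a}s(k)+z^{a}I.
\end{equation*}
Using $z^{a}\leq e^{-1-1/(2a)}$, we obtain
\begin{equation*}
\beta\leq e^{-1-1/(2a)}+\frac{s(k)}{s(k/2)(2^{a}-1)}.
\end{equation*}
This is less than $1/e$ for large $a$.
\end{proof}

\subsection{The Effective Elasticity}

We now identify the feature of a general technology that plays the role of the cost elasticity. Define the \emph{effective elasticity} $\eta^{\ast}(c)$ as the infimum of the numbers $\eta>1$ for which some convex function $N:\R_{+}^{d}\to\R_{+}$ satisfies
\begin{equation}
N^{\alpha}\leq S\leq2N^{\alpha},\qquad\alpha=\frac{\eta}{\eta-1}. \label{eq:eff}
\end{equation}
If there is no such number, let $\eta^{\ast}(c)=\infty$. For the cost $q^{\eta}/\eta$ the effective elasticity is $\eta$.

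\begin{theorem}[When the Guarantee Is Positive]
\label{th:effective}\quad\newline
For every cost function and any number of goods,
\begin{equation*}
\frac{1}{2e\,\eta^{\ast}(c)}\leq\beta(c)\leq\frac{2}{\eta^{\ast}(c)}.
\end{equation*}
In particular, a positive guarantee is possible if and only if $\eta^{\ast}(c)<\infty$.
\end{theorem}

\begin{proof}
The lower bound follows the argument of \citet{L64}. Suppose that \eqref{eq:eff} holds and let $\phi$ be a step function. By convexity, $N(H\phi)\leq H(N\circ\phi)$. Then \eqref{eq:classical} gives
\begin{equation*}
\int_{0}^{1}S(H\phi)\,dx\leq2\eta^{\alpha}\int_{0}^{1}N(\phi)^{\alpha}dx\leq2e\eta\int_{0}^{1}S(\phi)\,dx,
\end{equation*}
where we used $\eta^{1/(\eta-1)}\leq e$.

For the upper bound, suppose that $\beta>0$. Let $\gamma=\beta/2$, $\eta=1/\gamma$ and $\alpha=1/(1-\gamma)$. We construct a function $N$ that satisfies \eqref{eq:eff}. The iterates of $H$ are $H^{n+1}\phi(x)=\frac{1}{n!}\int_{0}^{1}\phi(xs)(-\ln s)^{n}ds$. Hence
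\begin{equation*}
R\phi(x)\triangleq(1-\gamma)\sum_{n\geq0}\gamma^{n}H^{n+1}\phi(x)=(1-\gamma)\int_{0}^{1}\phi(xs)s^{-\gamma}ds.
\end{equation*}
By the convexity of $S$ and repeated use of \eqref{eq:hardy},
\begin{equation*}
\int_{0}^{1}S(R\phi)\,dx\leq(1-\gamma)\sum_{n\geq0}\frac{\gamma^{n}}{\beta^{n+1}}\int_{0}^{1}S(\phi)\,dx=\frac{1}{\alpha-1}\int_{0}^{1}S(\phi)\,dx.
\end{equation*}
Given a path $\psi$, take $\phi(x)=\psi(x^{1/\alpha})$. Then $R\phi(x)=H\psi(x^{1/\alpha})$, and the substitution $x=t^{\alpha}$ gives
\begin{equation}
(\alpha-1)\int_{0}^{1}S(H\psi(t))\,t^{\alpha-1}dt\leq\int_{0}^{1}S(\psi(t))\,t^{\alpha-1}dt. \label{eq:weighted}
\end{equation}
By Jensen's inequality, $S(\bar{\psi})\leq tS(H\psi(t))+\int_{t}^{1}S(\psi(s))\,ds$ for every $t$. Integrating against the probability density $(\alpha-1)t^{\alpha-2}$ and using \eqref{eq:weighted}, we get
\begin{equation}
S(\bar{\psi})\leq2\int_{0}^{1}S(\psi(t))\,t^{\alpha-1}dt. \label{eq:mean}
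\end{equation}

Now let $v=\sum_{i}\lambda_{i}v_{i}$ be a finite convex combination of points of $\R_{+}^{d}$. Let $\psi$ take the value $v_{i}$ on an interval of length $\lambda_{i}$, with the intervals ordered so that $f=S(\psi)^{1/\alpha}$ is non-increasing. Then $tf(t)\leq\int_{0}^{1}f$, and \eqref{eq:mean} gives
\begin{equation*}
S(v)\leq2\int_{0}^{1}f(t)\big(tf(t)\big)^{\alpha-1}dt\leq2\Big(\sum_{i}\lambda_{i}S(v_{i})^{1/\alpha}\Big)^{\alpha}.
\end{equation*}
Let $N(v)$ be the infimum of the last sum over all such representations of $v$. This is the convex envelope of $S^{1/\alpha}$, and it satisfies \eqref{eq:eff}. Thus $\eta^{\ast}(c)\leq2/\beta$.
\end{proof}

A bound on the ordinary cost elasticity is not enough for a positive guarantee. Consider
\begin{equation}
c(q)=q+\tfrac{1}{2}\big((q-1)^{+}\big)^{2},\qquad S(v)=\tfrac{1}{2}(v^{2}-1)^{+}. \label{eq:example}
\end{equation}
The marginal cost is convex and the elasticity is at most $2$. A convex $N\geq0$ with $N(1)=0$ is $O(v-1)$ as $v\downarrow1$, so \eqref{eq:eff} fails for every $\alpha>1$. Hence $\beta(c)=0$. Together with Propositions \ref{prop:sum} and \ref{prop:e}, this shows that the set of possible guarantees is exactly $[0,1/e)$.

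\subsection{Convex Marginal Cost}

Let $d=1$. For costs with convex marginal cost and elasticity at most $\eta$, Proposition 1 of \citet{BHM23} gives the guarantee $1/(\eta+2\sqrt{\eta-1})$. Its proof implicitly uses $c'(0)=0$, and example \eqref{eq:example} shows that this condition cannot be dropped. We now show that the iso-elastic cost is the worst in this class. For $\eta=10$, for instance, the guarantee rises from $0.0625$ to about $0.0774$.

Let $y(v)=S'(v)$ be the efficient quality, and set
\begin{equation*}
\alpha=\frac{\eta}{\eta-1},\qquad z=\frac{1}{\eta},\qquad L=\ln\eta,\qquad\rho=\frac{4}{3(\eta-1)},\qquad p=1-\rho L.
\end{equation*}
The constant mark-up tariff $\eta c$ would supply $y(zv)$. We let quality respond to the efficient qualities of all types between $zv$ and $v$:
\begin{equation}
Q(v)=p\,y(zv)+\rho\int_{z}^{1}\Big(\frac{z}{\lambda}\Big)^{\alpha-1}y(\lambda v)\frac{d\lambda}{\lambda},\qquad T(v)=vQ(v)-\int_{0}^{v}Q(s)\,ds. \label{eq:avg}
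\end{equation}

\begin{theorem}[Sharp Guarantee with Convex Marginal Cost]
\label{th:convex}\quad\newline
Let $c$ be differentiable, with $c'$ convex, $c'(0)=0$ and $qc'(q)\leq\eta c(q)$ for all $q$. Then \eqref{eq:avg} is a mechanism with guarantee at least $\eta^{-\eta/(\eta-1)}$. No larger guarantee holds for all such costs.
\end{theorem}

\begin{proof}
\emph{Step 1: preliminaries.} Since $c'$ is convex and $c'(0)=0$, we have $2c(q)\leq qc'(q)$. So $\eta\geq2$ and $c(q)/q^{2}$ is non-decreasing. The cost $q^{\eta}/\eta$ then belongs to the class, which proves the last claim.

Since $c(q)/q^{\eta}$ is non-increasing, $c$ is positive on $(0,\infty)$. Hence $c'$ is an increasing bijection of $\R_{+}$, with inverse $y$. From $c(y(v))=vy(v)-S(v)$ we get
\begin{equation}
\alpha S(v)\leq vy(v)\leq2S(v). \label{eq:elast}
\end{equation}
In particular, $\sigma(v)\triangleq S(v)/v^{\alpha}$ is non-decreasing.

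We will need
\begin{equation}
p\geq\frac{\eta-2}{\eta^{2}-2}. \label{eq:p}
\end{equation}
With $t=\eta-2$, the right side is $t/(t^{2}+4t+2)$. It is at most $1/14$ for $\eta\leq2.2$, at most $1/9$ for $\eta\leq2.4$, and always at most $1/(4+2\sqrt{2})<0.15$. The left side is increasing in $\eta$, and it exceeds $0.075$, $0.12$ and $0.16$ at $\eta=2$, $2.2$ and $2.4$ respectively. This proves \eqref{eq:p}. In particular $p>0$, so $Q$ is non-decreasing and \eqref{eq:avg} is a mechanism.

\emph{Step 2: the profit.} Let $k=z^{\alpha-1}$ and $b=b(\eta)=kz$. Integrating \eqref{eq:avg}, the rent is $kv^{\alpha}m(v)$, where
\begin{equation*}
m(v)=p\,\sigma(zv)+\rho\int_{z}^{1}\sigma(\lambda v)\frac{d\lambda}{\lambda}.
\end{equation*}
The hypotheses and the mechanism are invariant to a change in the unit of quality, so it suffices to treat $v=1$. Write $Q,m,m'$ for the values at $v=1$, and let
\begin{equation*}
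\Delta=\sigma(1)-\sigma(z)\geq0,\qquad\omega=z\sigma'(z)\geq0,\qquad y_{0}=y(z)=k(\alpha\sigma(z)+\omega).
\end{equation*}
Then $Q=k(\alpha m+m')$, $m'=p\omega+\rho\Delta$ and $0\leq m-\sigma(z)\leq\rho L\Delta$. It follows that
\begin{equation}
-k(1-p)\omega\leq Q-y_{0}\leq k\rho(1+\alpha L)\Delta. \label{eq:gap}
\end{equation}
Let $D=c(Q)-c(y_{0})-z(Q-y_{0})$, so that $c(Q)=zQ-b\sigma(z)+D$. Since $1-z=1/\alpha$ and $k/\alpha=b(\eta-1)$, the profit $\pi=Q-km-c(Q)$ satisfies
\begin{equation}
\pi-bS(1)=b(\eta-1)m'-b\Delta-D=b(\eta-1)p\,\omega+\frac{b\Delta}{3}-D. \label{eq:slack}
\end{equation}
We show that $D$ is at most one of the two non-negative terms before it.

\emph{Step 3: the case $Q\geq y_{0}$.} Since $c'$ is convex and $c'(y_{0})=z$, we have $D\leq\frac{1}{2}(Q-y_{0})(c'(Q)-z)$. The weights in \eqref{eq:avg} have total mass at most one, and $c'(0)=0$. Jensen's inequality and the substitution $\lambda=ze^{s}$ therefore give
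\begin{equation*}
c'(Q)-z\leq z\rho\int_{0}^{L}\big(e^{(2-\alpha)s}-1\big)ds\leq z\rho(2-\alpha)(\eta-1-L),
\end{equation*}
where we used $0\leq2-\alpha\leq1$. Let $\ell=L/(\eta-1)$. With \eqref{eq:gap} and $(1-\ell)(1+\eta\ell)\leq(\eta+1)^{2}/(4\eta)$, we obtain
\begin{equation*}
D\leq\frac{b\rho^{2}}{2}(\eta-2)(1-\ell)(1+\eta\ell)\Delta\leq\frac{2(\eta-2)(\eta+1)^{2}}{3\eta(\eta-1)^{2}}\cdot\frac{b\Delta}{3}\leq\frac{b\Delta}{3}.
\end{equation*}
The last inequality holds because $3\eta(\eta-1)^{2}-2(\eta-2)(\eta+1)^{2}=\eta(\eta-3)^{2}+4$.

\emph{Step 4: the case $Q<y_{0}$.} Let $\theta=Q/y_{0}$ and $\xi=S(z)/(zy_{0})$. By \eqref{eq:elast}, $1/2\leq\xi\leq1/\alpha$. From $Q\geq k\alpha\sigma(z)$ we get $\theta\geq\alpha\xi$. Also $c(Q)\leq\theta^{2}c(y_{0})$ and $c(y_{0})=zy_{0}(1-\xi)$. Hence
\begin{equation*}
D\leq z(y_{0}-Q)\big[1-(1+\theta)(1-\xi)\big]\leq z(y_{0}-Q)\big[1-(1+\alpha\xi)(1-\xi)\big].
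\end{equation*}
The product $(1+\alpha\xi)(1-\xi)$ is decreasing for $\xi\geq1/2$ and equals $2/\eta$ at $\xi=1/\alpha$. By \eqref{eq:gap} and then \eqref{eq:p},
\begin{equation*}
D\leq b(1-p)\Big(1-\frac{2}{\eta}\Big)\omega\leq b(\eta-1)p\,\omega.
\end{equation*}
In both cases \eqref{eq:slack} is non-negative.
\end{proof}

Within this class, variation in the elasticity costs the seller nothing beyond what its upper bound already implies.

\section{Conclusion}

We determined the optimal profit guarantee of a seller with any convex technology for any number of goods. It is the reciprocal of a Hardy constant, and one mechanism earns exactly that share from every type. Constant mark-up pricing is the form that the solution takes when the cost is homogeneous.

For a general cost, the guarantee and the mechanism are given by variational formulas rather than in closed form. The construction also depends on the convexity of the profit target, which is what makes the constraints along curves sufficient. A seller who knows that values lie in a bounded set faces a target that is not convex, and our argument does not cover her problem. Nor does it cover several buyers who share a joint technology. We leave both questions open.

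\end{document}
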